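# Unipotent character sheaves and strata: a proof by counting

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $\tilde H$ be a complex reductive group with identity component $H$, generated by one of its components $\mathcal D$. Write $W$ for the Weyl group, $I$ for the index set of its simple reflections, and $\kappa$ for the automorphism of $W$ given by $\mathcal D$. Suppose that $H$ is quasi-simple and that $\kappa$ has prime order $p$. The type is then ${}^2A_n$ $(n\ge2)$, ${}^2D_n$ $(n\ge4)$, ${}^2E_6$ or ${}^3D_4$, and we put
$$m=1,\ 1,\ 3,\ 2$$
respectively. (The theorem below also holds when $H$ is a torus, since every set in it then has one element.)

For $r$ a prime or $0$, a subscript $r$ indicates the corresponding object over $\overline{\mathbf F}_r$ or $\mathbf C$. As in [L22b], the component $\mathcal D_p$ is understood to contain unipotent elements.

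In [L22b], a sequel to [L22a], Lusztig defines a map $\tau$ from the set $CS(\mathcal D_r)$ of unipotent character sheaves on $\mathcal D_r$ to the set $Str(\mathcal D_r)$ of strata. His Theorem 1.11 describes the fibres of $\tau$ by component groups of unipotent classes in $\mathcal D_p$. His proof lists the fibres. It uses the symbols of [L04, II] in classical types, Malle's tables [M05] in exceptional types, and a list of the supports of the cuspidal sheaves.

We give a proof which uses none of these lists, and no classification of unipotent classes except that in $SL_n$. Let $\mathcal N(\mathcal D_p)$ be the set of pairs formed by a unipotent class in $\mathcal D_p$ and an irreducible equivariant local system on it. For a twisted Frobenius map $F$ we have
$$
\begin{aligned}
\#CS(\mathcal D_p)&=\#\{\text{unipotent representations of }H_p^F\}\\
&=\#\{\text{unipotent classes of }H_p^F\}+m-1\\
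&=\#\mathcal N(\mathcal D_p)+m-1 .
\end{aligned}
$$
The first equality is known. The second holds because a finite group has as many irreducible representations as conjugacy classes. The third is a count of commuting pairs. The generalized Springer correspondence injects all but at most $m-1$ elements of $CS(\mathcal D_p)$ into $\mathcal N(\mathcal D_p)$, so this injection must be onto. After that, only the component group of the regular class has to be found.

**0.2.** In types ${}^2A$ and ${}^2D$, unipotent classes in $\mathcal D_2$ were already counted against unipotent representations of the twisted group in [L04, II]. The comparison of classes with characters for classical groups goes back to [L77]. The count of commuting pairs in 2.4 is a case of a lemma of Fulman and Guralnick [FG12, Lemma 2.2]. The groups found in §3 are known, and appear in the tables of [L22b].

Besides standard structure theory, we quote three results:

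- the number of unipotent cuspidal character sheaves (1.1);
- the generalized Springer correspondence, as an abstract bijection (1.2);
- the Jordan decomposition of characters of connected groups (2.6).

The first two are needed to define $\tau$ at all, and we do not simplify their proofs.

**0.3. Notation.** $Z_G$ is the centre of $G$, and $\mathcal A_G(g)$ is the group of components of the centralizer $Z_G(g)$. We write $g=g_sg_u$ for the Jordan decomposition. If $G$ is connected reductive with Frobenius map $F$, then $\mathrm{rep}(G)$ and $\mathrm{cl}(G)$ are the numbers of unipotent representations and of unipotent classes of $G^F$.

## 1. The map $\tau$

**1.1.** For a $\kappa$-stable $J\subset I$, let $L_J$ be a Levi subgroup of a parabolic subgroup $P_J$ of type $J$ in $H_r$. Let $\mathcal D_{J,r}$ be the set of elements of $\mathcal D_r$ normalizing both, and put $W^J=N_W(W_J\kappa)/W_J$.

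Let $CS^\emptyset(\mathcal D_{J,r})$ be the set of unipotent cuspidal character sheaves on $\mathcal D_{J,r}$. Such a sheaf $A'$ is the intersection cohomology complex of an irreducible cuspidal local system on one $Z^0_{L_J}\times L_J$-orbit $\Sigma_{A'}$ of isolated elements [L04, VI]. It is pulled back from the quotient by $Z_{L_J}$ [L09, §45].

The definition of $\tau$ begins by identifying $CS(\mathcal D_r)$, through induction, with the set $CS'(\mathcal D_r)$ of triples $(J,E',A')$, where $E'\in\operatorname{Irr}W^J$ and $A'\in CS^\emptyset(\mathcal D_{J,r})$.

From the classification [L09, §46] we take only the numbers $n_J=\#CS^\emptyset(\mathcal D_{J,r})$. For every $r$:

- $n_J=1$ if $J=\emptyset$, or $J$ has type ${}^2A_{k(k+1)/2-1}$ with $k\ge2$, or type ${}^2D_{k^2}$ with $k\ge3$ odd;
- $n_J=2$ for type ${}^3D_4$, and $n_J=3$ for type ${}^2E_6$;
- $n_J=0$ otherwise.

These are also the numbers of unipotent cuspidal representations of the corresponding finite groups. Harish-Chandra theory [C85, Chapter 13] therefore gives:

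(a) *$\#CS'(\mathcal D_r)$ is the number of unipotent representations of a finite group of type $(W,\kappa)$.*

**1.2.** Let $G$ be connected reductive over $\overline{\mathbf F}_p$. Let $\sigma$ be an automorphism of order $p$ preserving a Borel subgroup and a maximal torus in it. Define $\mathcal N(G\sigma)$ as in 0.1.

The generalized Springer correspondence [L04, II, 11.10] divides $\mathcal N(G\sigma)$ into *series*, one for each conjugacy class of cuspidal data $(L,\gamma_0,\mathcal E_0)$. Each series is in bijection with the irreducible representations of its relative Weyl group. On the unipotent elements, the complex induced from the datum is a direct sum of shifts of the $IC(\gamma,\mathcal E)$, where $(\gamma,\mathcal E)$ runs through the series and each pair occurs.

The series with $L=G$ are the individual cuspidal pairs. The *principal series*, in which $L$ is a torus and $\mathcal E_0$ is constant, is indexed by $\operatorname{Irr}W_G^\sigma$ and contains all constant local systems.

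For $\mathcal D_p$, the constant local systems thus give a bijection $E\leftrightarrow\gamma_E$ between a subset $\operatorname{Irr}_*(W^\kappa)$ of $\operatorname{Irr}W^\kappa$ and the set of unipotent classes. The unit representation corresponds to the regular class $\gamma_1$. By [L21], the set $\operatorname{Irr}_*(W^\kappa)$ also indexes $Str(\mathcal D_r)$.

**1.3.** Say that $(J,E',A')\in CS'(\mathcal D_p)$ is *of unipotent type* if $\Sigma_{A'}=Z^0_{L_J}\gamma_0$ for a unipotent class $\gamma_0$. Such triples form a set $CS'(\mathcal D_p)^{un}$. The restriction of $A'$ to $\gamma_0$ is then a cuspidal datum, so 1.2 yields a map
$$\Psi:CS'(\mathcal D_p)^{un}\longrightarrow\mathcal N(\mathcal D_p).$$

The map $\Psi$ is injective, because different pairs $(J,A')$ give non-conjugate data. Indeed, the sets $J$ with $n_J>0$ have different types, $n_J=1$ if moreover $J\ne I$, and for $J=I$ the datum determines $A'$.

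Define $\tau_p:CS'(\mathcal D_p)\to\operatorname{Irr}_*(W^\kappa)$ as follows. If $t$ is of unipotent type and $\Psi(t)=(\gamma_E,\mathcal E)$, put $\tau_p(t)=E$. Otherwise put $\tau_p(t)=1$.

For general $r$, choose bijections $\beta_J:CS^\emptyset(\mathcal D_{J,r})\to CS^\emptyset(\mathcal D_{J,p})$ and put
$$\tau_r(J,E',A')=\tau_p(J,E',\beta_JA').$$
Through 1.1 and 1.2 this is a map $\tau:CS(\mathcal D_r)\to Str(\mathcal D_r)$.

In [L22b, 1.8] the $\beta_J$ preserve $\delta(A')$, the dimension of the variety of Borel subgroups normalized by an element of $\Sigma_{A'}$. The two cases of the definition are expressed there through $\delta$, and they are the two cases above. So Lusztig's map is one of ours. We allow every choice of the $\beta_J$, and therefore need no information about $\delta$.

**1.4.** For $E\in\operatorname{Irr}_*(W^\kappa)$, let $c(E)$ be the component group of the centralizer in $H_p/Z_{H_p}$ of the image of an element of $\gamma_E$. Put $c(E)^*=\operatorname{Irr}c(E)$, unless $m>1$ and $E=1$. In that case put
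$$c(1)^*=\bigsqcup_{1\le j\le m}\hat{\mathcal C}_j^{\,!},$$
where $\hat{\mathcal C}_j^{\,!}$ is the set of faithful characters of a cyclic group of order $j$.

The following statement contains [L22b, Theorem 1.11].

**Theorem 1.5.** *For every $r$ and every choice of the $\beta_J$, there is a bijection in the top row such that the square*
$$
\begin{array}{ccc}
CS(\mathcal D_r)&\xrightarrow{\ \sim\ }&\bigsqcup_{E\in\operatorname{Irr}_*(W^\kappa)}c(E)^*\\
{\scriptstyle\tau}\big\downarrow&&\big\downarrow\\
Str(\mathcal D_r)&\xrightarrow{\ \sim\ }&\operatorname{Irr}_*(W^\kappa)
\end{array}
$$
*commutes. The right arrow sends $c(E)^*$ to $E$, and the bottom arrow is the indexing in 1.2.*

**1.6.** We deduce the theorem from §2 and §3. It suffices to show that $\#\tau_p^{-1}(E)=\#c(E)^*$ for each $E$.

By 2.7, the map $\Psi$ is bijective and exactly $m-1$ triples are not of unipotent type. By 2.1, the local systems on $\gamma_E$ are indexed by $\operatorname{Irr}c(E)$. Hence $\tau_p^{-1}(E)$ is in bijection with $\operatorname{Irr}c(E)$, apart from $m-1$ additional elements when $E=1$.

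This settles every case except $m>1$, $E=1$. In that case 3.3 shows that the fibre has $2+2$ elements for ${}^2E_6$ and $1+1$ for ${}^3D_4$. These are the cardinalities of $c(1)^*$. ∎

## 2. Counting

**2.1.** From now on the ground field is $\mathbf k=\overline{\mathbf F}_p$, and we drop the subscript $p$. The component $\mathcal D$ contains a unipotent element $\sigma$ fixing a pinning of $H$ [L04, I, 1.8, 1.9]. After dividing by $\langle\sigma^p\rangle$, we have $\tilde H=H\rtimes\langle\sigma\rangle$ and $\mathcal D=H\sigma$. Let $T\subset B=TU$ belong to the pinning.

Consider the centre of the simply connected group, as a group of $\mathbf k$-points. In types ${}^2A$ and ${}^2E_6$ it has odd order and $\sigma$ inverts it. In type ${}^2D$ it is trivial. In type ${}^3D_4$ it consists of $1$ and three involutions permuted cyclically by $\sigma$. So in every case:

(a) *$z\mapsto z\sigma(z)^{-1}$ is bijective on this centre and on its $\sigma$-stable subquotients.*

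Let $Z'$ be a $\sigma$-stable subgroup of $Z_H$ and let $g\in\mathcal D$. By (a), the group $Z'$ acts simply transitively on $Z'g$ by conjugation. Thus $H\to H/Z'$ induces bijections on the classes in $\mathcal D$ and on their centralizers, and the same is true for each $\mathcal D_J$. The objects of §1 are therefore unchanged by isogeny.

We assume from now on that $H$ is simply connected. Then $c(E)=\mathcal A_H(u)$ for $u\in\gamma_E$, and centralizers in $H$ of semisimple elements are connected [St68].

Let $\alpha_i$ $(i\in I)$ be the simple roots and $\alpha_0$ the lowest root, with $\sum h_i\alpha_i=0$ and $h_0=1$. If $m>1$, let $b$ be the branch node; it is the only node with $h_b=m$. Its fundamental coweight $\check\omega_b$ lies in the coroot lattice $Y$. Identify $\mathbf k^*$ with $\mathbf Z_{(p)}/\mathbf Z$, so that $T=(Y\otimes\mathbf Z_{(p)})/Y$. Let $s_0\in T$ be the image of $\check\omega_b/m$, and put $M_0=Z_H(s_0)$. The element $s_0$ has order $m$ and is fixed by $\sigma$.

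**Lemma 2.2.** *Let $s\in H$ be semisimple and let $M=Z_H(s)$. Then $Z_M=Z_HZ_M^0$, unless $m>1$ and $s$ is conjugate to $s_0$.*

We may assume that $s$ comes from a point of $Y\otimes\mathbf Z_{(p)}$ in the closed fundamental alcove. Its affine coordinates $\xi_i\in\mathbf Z_{(p)}$ satisfy $\sum h_i\xi_i=1$, and the $\alpha_i$ with $\xi_i=0$ form a basis of the roots of $M$. With $S=\{i:\xi_i\neq0\}$ we obtain
$$Z_M/Z_H=\operatorname{Hom}\big(\mathbf Z^S/\mathbf Z\,(h_i)_{i\in S},\ \mathbf k^*\big).$$
This group is connected if $d=\gcd(h_i:i\in S)$ equals $1$.

The relation $\sum h_i\xi_i=1$ shows that $p\nmid d$. Now $h_i\le2$ in types $A$ and $D$, and $h_i\le3$ in type $E_6$. So $d>1$ forces $d=m$ and $S=\{b\}$, that is, $s=s_0$. ∎

For $m>1$ the same formula shows that $\alpha_b$ identifies $Z_{M_0}/Z_H$ with the $m$-th roots of unity. Thus $Z_{M_0}=Z_H\times\langle s_0\rangle$. The simple factors of $M_0$ correspond to the $p+1$ arms of the extended diagram, each of type $A_{m-1}$. The automorphism $\sigma$ fixes the nodes of the arm containing $0$ and permutes the other arms cyclically.

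**Lemma 2.3.** *If $g\in\mathcal D$ is isolated, then either $g_s=1$, or $m>1$ and $g_s$ is conjugate to $s_0$.*

Since $\tilde H/H$ has order $p$, we have $g_s\in H$. Put $M=Z_H(g_s)$. By 2.2 we may assume that $Z_M/Z_M^0$ is a quotient of $Z_H$. Then $g_u$ has no fixed point $\ne1$ on it, by 2.1(a). Hence $g_s\in Z_M^0$.

To say that $g$ is isolated is to say that the automorphism $f=\operatorname{Ad}(g_u)$ of the torus $Z_M^0$ has finitely many fixed points [L04, I, 2.2]. Let $N$ be the order of $f$, a power of $p$. The map $t\mapsto t\,f(t)\cdots f^{N-1}(t)$ has connected image consisting of fixed points, so it is trivial. Applying it to $g_s$ gives $g_s^N=1$, whence $g_s=1$. ∎

We deduce:

(a) *A triple which is not of unipotent type has the form $(I,1,A')$, where $m>1$ and the elements of $\Sigma_{A'}$ have semisimple part conjugate to $s_0$.*

For $J=I$ this is the lemma. For $J=\emptyset$ we have $\Sigma_{A'}=T\sigma$, which is of unipotent type. In the remaining cases $L_J$ has type ${}^2A$ or ${}^2D$, and $p=2$. The lemma and 2.1, applied to this type, show that any $g\in\Sigma_{A'}$ is unipotent modulo $Z_{L_J}$. Thus $g_s\in Z_{L_J}=Z^0_{L_J}Z_H$. By 2.1(a), the set $Z_Hg_u$ lies in the $L_J$-class $\gamma_0$ of $g_u$. So $\Sigma_{A'}=Z^0_{L_J}\gamma_0$.

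**2.4.** Let $G$ be $H$ or $M_0$. There are finitely many unipotent classes in $G$ and in $G\sigma$ [Sp82, I.4.1]. We can therefore choose a split Frobenius map $F_0$ of $H$, commuting with $\sigma$, with the following properties:

- $F_0$ fixes $s_0$ and every element of $Z_H$;
- each of these unipotent classes contains an $F_0$-fixed element $v$ such that every component of $Z_{G\langle\sigma\rangle}(v)$ has an $F_0$-fixed point.

Put $F=F_0\sigma$. We show:

(a) $\#\mathcal N(G\sigma)=\mathrm{cl}(G)$, *the right side being taken for $F$.*

Let $\Gamma=G^{F_0}$. By Lang's theorem, $\#\mathcal N(G\sigma)$ is the number $N_1$ of unipotent $\Gamma$-classes in $\Gamma\sigma$. Let $N_2$ be the number of $\sigma$-stable unipotent classes of $\Gamma$.

Among the commuting pairs $(x,y)\in\Gamma\times\Gamma\sigma$, there are $|\Gamma|N_1$ with $y$ unipotent and $|\Gamma|N_2$ with $x$ unipotent. The map $(x,y)\mapsto(x_u,x_sy)$ is a bijection from the first set to the second, with inverse $(x,y)\mapsto(xy_s,y_u)$. Hence $N_1=N_2$.

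Now let $C$ be a unipotent class of $G$ which is $\sigma$-stable, or equivalently $F$-stable. Take $v\in C$ as above and $y\in\Gamma\sigma$ commuting with $v$. Let $\phi$ be the automorphism of $\mathcal A=\mathcal A_G(v)$ induced by $y$. The $\sigma$-stable $\Gamma$-classes in $C^{F_0}$ correspond to the $\phi$-stable classes of $\mathcal A$. Since $\operatorname{Ad}(y)F_0$ fixes $v$ and is $G$-conjugate to $F$, the $G^F$-classes in $C^F$ correspond to the $\phi$-twisted classes of $\mathcal A$. Both numbers equal
$$|\mathcal A|^{-1}\,\#\{(a,a')\in\mathcal A^2: a'\phi(a)=aa'\}.$$
Summing over $C$ gives $N_2=\mathrm{cl}(G)$, and (a) follows.

**Lemma 2.5.** *If $m>1$, then $\mathrm{rep}(M_0)=\#\operatorname{Irr}W_{M_0}^\sigma=\mathrm{cl}(M_0)-(m-1)$.*

The map $F$ has two orbits on the simple factors of $M_0$, and $W^\sigma_{M_0}=S_m\times S_m$. So pairs of partitions of $m$ index the unipotent representations, the set $\operatorname{Irr}W^\sigma_{M_0}$, and the $F$-stable unipotent classes of $M_0$.

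Let $v\in M_0^F$ be unipotent. Centralizers of unipotent elements in $PGL_m$ are connected, so $\mathcal A_{M_0}(v)$ is a quotient of $Z_{M_0}$. The rational classes in the class of $v$ are counted by the $F$-coinvariants of $\mathcal A_{M_0}(v)$. By 2.1(a), these form the quotient of $Z_{M_0}/Z_H\cong\mathbf Z/m$ by the image of $Z_{M_0}\cap Z_{M_0}(v)^0$.

If $v$ is regular, this image is trivial and we get $m$ classes. Otherwise $v$ is non-regular in some factor $SL_m$. As $m$ is prime, the centre of that factor lies in $Z_{M_0}(v)^0$. The root $\alpha_b$ is nontrivial on this centre, since $b$ is joined to an end of the arm. So we get one class. ∎

**Lemma 2.6.** $\mathrm{rep}(H)=\mathrm{cl}(H)+m-1$.

In this proof $G$ is a connected reductive group over $\mathbf k$ with an arbitrary Frobenius map $F$, and $\Delta(G)=\mathrm{rep}(G)-\mathrm{cl}(G)$.

Suppose first that $G$ is quasi-simple, simply connected and simply laced, with $Z_G^F=1$. Then $G^F\cong G_{ad}^F$, and $G$ is dual to $G_{ad}$. The Jordan decomposition of characters [L84, 4.23] says that $G^F_{ad}$ has $\sum_s\mathrm{rep}(Z_G(s))$ irreducible representations, where $s$ runs over the semisimple classes of $G^F$. The Jordan decomposition of elements says that $G^F$ has $\sum_s\mathrm{cl}(Z_G(s))$ classes. Therefore

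(a) $\displaystyle\sum_s\Delta(Z_G(s))=0.$

Next we show:

(b) *Suppose that $F$ has no fixed point $\neq1$ on $Z_G/Z_G^0$, and that each simple factor of $G$ has type $A$, or type $D$ with $p=2$. Then $\Delta(G)=0$.*

The first hypothesis makes $G^F\to G_{ad}^F$ surjective, so passing to $G_{ad}$ changes neither $\mathrm{cl}$ nor $\mathrm{rep}$. Both numbers are multiplicative over the $F$-orbits of simple factors. An orbit of length $j$ contributes as one factor with Frobenius map $F^j$. So we may take $G$ simple and adjoint.

In type $A_{n-1}$, split or not, both numbers count the partitions of $n$. In type $D_n$ with $p=2$, we apply (a) to the simply connected cover, whose centre is trivial. For $s\ne1$, the centralizer has connected centre by 2.2, and its factors have type $A$ or type $D_{n'}$ with $n'<n$. By induction on $n$, every term of (a) with $s\neq1$ vanishes. Hence so does the term with $s=1$. This proves (b).

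Finally we apply (a) to $H$ and the map $F$ of 2.4, for which $Z_H^F=1$. If $s\ne1$ is not conjugate to $s_0$, then $Z_H(s)$ is a proper subgroup, and it satisfies the hypotheses of (b) by 2.2 and 2.1(a). Hence $\Delta(H)=0$ if $m=1$. If $m>1$, the class of $s_0$ contains a single $H^F$-class, since $M_0$ is connected. Then $\Delta(H)=-\Delta(M_0)=m-1$ by 2.5. ∎

**Proposition 2.7.** *The map $\Psi$ is bijective, and exactly $m-1$ triples are not of unipotent type.*

Let $X$ be the set of triples not of unipotent type. We claim that $\#X\le m-1$. For $m=1$ this follows from 2.3(a).

Let $m>1$. We have $Z_{\tilde H}(s_0)\cap\mathcal D=M_0\sigma$, and $Z_H(s_0u)=Z_{M_0}(u)$ for unipotent $u\in M_0\sigma$. So pulling back along $u\mapsto s_0u$ identifies $\mathcal N(M_0\sigma)$ with the set of pairs (class, irreducible local system) in $\mathcal D$ whose semisimple part is conjugate to $s_0$. Cuspidal pairs correspond to cuspidal pairs [L04, I, §6].

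By 2.3(a), the set $X$ therefore injects into the complement of the principal series in $\mathcal N(M_0\sigma)$. By 2.4(a) and 2.5, this complement has $m-1$ elements. The claim follows.

Using 2.4(a), 2.6, 1.1(a) and the injectivity of $\Psi$, we get
$$\#\mathcal N(\mathcal D)+m-1=\mathrm{rep}(H)=\#CS'(\mathcal D)^{un}+\#X\le\#\mathcal N(\mathcal D)+m-1 .$$
So both $\#CS'(\mathcal D)^{un}\le\#\mathcal N(\mathcal D)$ and $\#X\le m-1$ are equalities. ∎

## 3. The regular class

**3.1.** For $x\in U$ and a $\sigma$-orbit $O\subset I$, let $\lambda_O(x)$ be the sum of the coordinates of $x$ at the simple roots in $O$. The regular class $\gamma_1$ is open and dense among the unipotent elements of $\mathcal D$. An element $u=x\sigma$ belongs to it exactly when all $\lambda_O(x)\neq0$, and then $B$ is the only Borel subgroup normalized by $u$ [Sp82, I.4.8, II.10.2].

Fix such an element $u$. Then $Z_H(u)\subset B$. If $t\in T$ is the torus part of an element of $Z_H(u)$, then $\sigma(t)=t$. Conjugation by $U$ preserves $\lambda_O$, while $t$ multiplies it by $\alpha_i(t)$, $i\in O$. Hence $t\in Z_H^\sigma=1$. Thus:

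(a) *$Z_H(u)\subset U$, and $c(1)$ is a $p$-group.*

**Lemma 3.2.** *The series of a cuspidal datum $(L_J,\gamma_0,\mathcal E_0)$ contains a pair $(\gamma_1,\mathcal E)$ if and only if $\gamma_0$ is regular in $\mathcal D_J$. The number of such pairs is at most the rank of $\mathcal E_0$.*

Take $P_J\supset B$. A parabolic subgroup normalized by $u$ contains a Borel subgroup normalized by $u$ [St68, 7.2]. So $P_J$ is the only one of its type.

The stalk at $u$ of the induced complex is therefore the stalk of $IC(\gamma_0,\mathcal E_0)$ at the image of $u$ in $\mathcal D_J$. This image is regular. So the stalk has dimension $\operatorname{rank}\mathcal E_0$ if $\gamma_0$ is regular, and is zero otherwise. The pairs of the series which contribute to it are exactly those on $\gamma_1$. ∎

**Proposition 3.3.** *The group $c(1)$ has order $1$ in type ${}^3D_4$ and order $2$ in type ${}^2E_6$.*

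By 2.7 and 1.1, in types ${}^3D_4$ and ${}^2A_5$ the set $\mathcal N(\mathcal D)$ consists of the principal series and one cuspidal pair. By 3.2, the group $c(1)$ then has at most two irreducible representations, so its order is at most $2$. In type ${}^3D_4$ it is a $3$-group, hence trivial.

In type ${}^2E_6$ there are three series: the principal one, one with $J$ of type ${}^2A_5$, and one cuspidal pair. For the second, $\mathcal E_0$ comes from the adjoint group of type ${}^2A_5$, so it has rank $1$ if $\gamma_0$ is regular. By 3.2, the $2$-group $c(1)$ has at most three irreducible representations. It therefore has no quotient of order $4$, and its order is at most $2$.

It remains to show that $c(1)\ne1$. Project $U$ onto $U\cap L_J$, with $J$ of type ${}^2A_5$. This is the group of upper unitriangular $6\times6$ matrices. As $p=2$, the automorphism $\sigma$ acts on it by $g\mapsto Q\,{}^tg^{-1}Q$, where $Q$ is the antidiagonal permutation matrix. Choose the regular element $u=x\sigma$ so that $x$ projects to
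$$\bar x=1+E_{12}+E_{23}+E_{34}.$$

If $g$ is the projection of an element of $Z_H(u)$, then $g\,(\bar xQ)\,{}^tg=\bar xQ$. So the rows $g_i$ of $g$ satisfy $\langle g_i,g_j\rangle=(\bar xQ)_{ij}$, where
$$\langle v,w\rangle=\sum_iv_iw_{7-i}+v_1w_5+v_2w_4+v_3w_3 .$$
In particular,
$$
\begin{aligned}
0&=\langle g_2,g_3\rangle+\langle g_3,g_2\rangle=g_{34},\\
0&=\langle g_1,g_3\rangle+\langle g_3,g_1\rangle=g_{35}+g_{12}g_{34},\\
0&=\langle g_3,g_2\rangle=g_{23}+g_{24}+g_{35}+g_{23}g_{34},\\
0&=\langle g_2,g_2\rangle=g_{24}+g_{23}^2 .
\end{aligned}
$$
These equations give $g_{23}^2=g_{23}$. Thus $g\mapsto g_{23}$ defines a homomorphism of algebraic groups $Z_H(u)\to\mathbf F_2$. On $u^2=x\sigma(x)$ it takes the value $\bar x_{23}+\bar x_{45}=1$. So $Z_H(u)$ is disconnected. ∎

This completes the proof of Theorem 1.5.

## 4. Concluding remarks

**4.1.** For $m>1$, the proof explains the shape of $c(1)^*$. Let $u$ be regular unipotent in $M_0\sigma$. As in 3.1, the group $Z_{M_0}(u)$ is the product of $\langle s_0\rangle$ and a unipotent group. As in 3.2, only the constant local system on the class of $u$ lies in the principal series.

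The faithful characters of $\langle s_0\rangle$ therefore give all $m-1$ pairs outside that series. So they label the $m-1$ triples which are not of unipotent type. This accounts for the term $\hat{\mathcal C}_m^{\,!}$ in 1.4, and the other terms form $\operatorname{Irr}c(1)$.

**4.2.** The argument shows that each fibre of $\tau$ has the required size without finding its members. To name those members, or to identify $c(E)$ for $E\ne1$, one still needs the explicit results of [L04, II] and [M05].
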